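# A short proof of the Monge–Ampère criterion for plurifine maximality

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Kadiri and Smit proved that a finite plurifinely plurisubharmonic function $u$ satisfies $(dd^cu)^n=0$ if and only if it is plurifinely locally maximal outside a pluripolar set. We give a short proof, which also shows directly that no exceptional set is needed. For one suitable plurisubharmonic function $\psi$, the truncations $\max(u+\psi/j,0)$ of a bounded $u$ extend to ordinary plurisubharmonic functions on Euclidean open sets. The classical comparison principle then gives one implication, and classical balayage gives the other.

## 1. Introduction

The plurifine topology $\mathcal F$ is the coarsest topology making all plurisubharmonic (psh) functions continuous. Topological terms without the prefix $\mathcal F$, and the closure $\overline G$, refer to the Euclidean topology of $\mathbb C^n$.

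Let $U$ be $\mathcal F$-open. A function $u:U\to[-\infty,\infty)$ is *$\mathcal F$-psh* if it is $\mathcal F$-upper semicontinuous and, for every complex line $\ell$, is finely subharmonic or identically $-\infty$ on each fine component of $U\cap\ell$.

Following [ES], such a function is *$\mathcal F$-maximal* if
$$v\le u\ \text{ on }\partial_{\mathcal F}G\quad\Longrightarrow\quad v\le u\ \text{ on }G$$
whenever $G$ is a bounded $\mathcal F$-open set with $\overline G\subset U$, and $v$ is $\mathcal F$-psh and bounded above on $G$ and extends $\mathcal F$-upper semicontinuously to the $\mathcal F$-closure of $G$. This property passes to $\mathcal F$-open subsets of $U$ and is invariant under $u\mapsto au+b$ with $a>0$.

**Theorem.** *Let $u$ be a finite $\mathcal F$-psh function on an $\mathcal F$-open set $U\subset\mathbb C^n$. The following are equivalent.*

* **(a)** *$(dd^cu)^n=0$ on $U$.*
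* **(b)** *$u$ is $\mathcal F$-maximal on every $\mathcal F$-open subset of $U$ on which it is bounded.*
* **(c)** *Every point of $U$ has an $\mathcal F$-open neighbourhood on which $u$ is $\mathcal F$-maximal.*
* **(d)** *Every point of $U$ outside some pluripolar set has such a neighbourhood.*

### Previous results

The main theorem of El Kadiri and Smit [ES, Theorem 4.15] says that (a) holds if and only if $u$ is $\mathcal F$-locally $\mathcal F$-maximal off an $\mathcal F$-closed pluripolar set. That condition lies between (c) and (d), so the Theorem contains their result.

Hong and Viet [HV] showed that $\mathcal F$-maximality is an $\mathcal F$-local property for continuous functions. Hong, Hai and Viet [HHV] showed this for bounded functions. El Kadiri [EK] treated locally bounded functions and obtained the equivalences in the form above.

The papers [HV] and [EK] quote the theorem of [ES] for the link with the Monge–Ampère operator, and I know of no proof of that theorem other than the original. For [HHV] I rely on the account in [EK].

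### What is new

The statement is known; the contribution is the proof. The proof in [ES] uses:

1. in both directions, the approximation theorem of El Kadiri and Wiegerinck [EW, Theorem 2.14], which rests on a duality of cones in the Dirichlet space and on the quasi-Brelot property;
2. balayage on $\mathcal F$-open sets [BT2, Corollary 3.4];
3. a notion of $\mathcal F$-locally vague convergence, with a convergence theorem [ES, Theorem 4.5];
4. envelopes of $\mathcal F$-psh functions, with a convergence lemma [ES, Section 3 and Lemma 4.13];
5. Błocki's $L^n$ estimate.

Condition (b) then needs a further local-to-global argument.

We use none of these, and no result from [ES], [HV], [HHV] or [EK]. They are replaced by the explicit truncation in Section 3. Apart from the basic properties of the objects in the statement, we need only the Euclidean theory of bounded psh functions.

Several ideas have classical sources. Finely open sets are open up to sets of small capacity (see [F] and, for $\mathcal F$, [BT2]). Summing extremal functions is a standard device from [BT1]. The gluing in Lemma 2 is that of [EMW] and [EFW, Theorem 2.4], where a *large* multiple of a local barrier is added to $u$. Our point is that a single unbounded barrier works on all of $U$ with an *arbitrarily small* multiple. Finally, the use of a psh weight at the end of Section 5 is borrowed from the usual proof of plurifine locality (see [GZ]).

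## 2. Standard facts

### Plurifine foundations

**(P1)** The sets $\{z\in D:\varphi(z)>0\}$, with $D$ a ball and $\varphi$ psh on $D$, form a base of $\mathcal F$. Every union of $\mathcal F$-open sets is the union of a countable subfamily and a pluripolar set [BT2, §2].

In particular, $\mathcal F$-open sets are Lebesgue measurable. Nonempty ones have positive measure, by the sub-mean value inequality for $\varphi$.

**(P2)** The $\mathcal F$-psh functions are $\mathcal F$-continuous and form a convex cone stable under finite maxima. Being $\mathcal F$-psh is an $\mathcal F$-local property. Psh functions are $\mathcal F$-psh, and a bounded $\mathcal F$-psh function on an open set is psh. See [EMW] and [EFW, §2, especially Proposition 2.14].

**(P3)** *Definition of the Monge–Ampère measure* [EW, Theorem 3.6 and Definition 4.5]. A finite $\mathcal F$-psh function $f$ is $\mathcal F$-locally a difference of bounded psh functions. The measure $(dd^cf)^n$ does not charge pluripolar sets, and is determined by the following rule. If $f=p-q$ on an $\mathcal F$-open set $V$, with $p,q$ bounded and psh on an open set containing $V$, then
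$$(dd^cf)^n=(dd^cp-dd^cq)^n\quad\text{on }V,$$
where the right side is expanded by the binomial formula. The rule is consistent by the plurifine locality of Bedford and Taylor [BT2, Corollary 4.3].

### Euclidean pluripotential theory

The next four facts are from [BT1]; see also [GZ]. Let $B=\{|z|<R\}$ and put
$$\rho=|z|^2-R^2,\qquad \lambda=(dd^c\rho)^n.$$
Thus $\lambda$ is a positive multiple of Lebesgue measure. Capacity means the Bedford–Taylor capacity relative to $B$, which is countably subadditive.

**(E1)** *Capacity.* A psh function on an open subset of $B$ has a continuous restriction to the complement of an open set of arbitrarily small capacity. A pluripolar subset of $B$ lies in open sets of arbitrarily small capacity. For open $\omega\Subset B$, the relative extremal function $e_\omega:B\to[-1,0]$ is psh, equals $-1$ on $\omega$, tends to $0$ at $\partial B$, and satisfies $\int_B(dd^ce_\omega)^n=\operatorname{cap}(\omega)$.

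**(E2)** *Comparison.* Let $p,g$ be bounded and psh on an open set $\Omega\subset B$, with $\liminf_{z\to\partial\Omega}(p-g)\ge0$. For $\varepsilon>0$, the comparison principle applied to $p$ and $g+\varepsilon\rho$ gives
$$\varepsilon^n\lambda(A)\le\int_A(dd^cp)^n,\qquad A=\{p<g+\varepsilon\rho\}.$$

**(E3)** *Balayage.* Let $p\le1$ be bounded and psh on an open set $\Omega$, and let $K\subset\Omega$ be compact. There is a psh function $h$ on $\Omega$ such that $p\le h\le1$, $h=p$ outside a compact subset of $\Omega$, and $(dd^ch)^n=0$ near $K$.

Indeed, choose an open $O$ with $K\subset O\Subset\Omega$, and let $h$ be the largest psh function with $h\le1$ on $\Omega$ and $h\le p$ off $\overline O$. It is unchanged by solving the Dirichlet problem on a ball in $O$ [BT1, Proposition 9.1].

**(E4)** *Convergence.* The measure $p_0\,dd^cp_1\wedge\dots\wedge dd^cp_n$ is weakly continuous along uniformly convergent sequences of bounded psh functions $p_0,\dots,p_n$.

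This is usually stated for decreasing sequences. One reduces to that case by taking subsequences and adding constants that tend to zero.

## 3. Truncation to Euclidean open sets

In Sections 3–5, $U$ is a bounded $\mathcal F$-open set, and $B$ is chosen so that $\overline U\subset B$.

**Lemma 1.** *There is a psh function $\psi\le0$ on $B$, not identically $-\infty$, such that*
$$\Omega_j:=U\cup\{\psi<-j\}$$
*is open for every integer $j\ge1$.*

*Proof.* By (P1), $U$ is the union of a pluripolar set $E$ and countably many sets $\{z\in D_i:\varphi_i(z)>0\}$. Let $\delta>0$. By (E1) there is an open set $\omega\supset E$ of capacity less than $\delta$ such that every $\varphi_i$ is continuous on $(D_i\cap B)\setminus\omega$. Then $U\setminus\omega$ is relatively open in $B\setminus\omega$, so $U\cup\omega$ is open. Intersecting $\omega$ with a smaller ball containing $U$, we may assume $\omega\Subset B$.

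By (E2) with $p=e_\omega$ and $g=0$, we have $\lambda\{e_\omega<\varepsilon\rho\}\le\delta/\varepsilon^n$ for every $\varepsilon>0$. Since $-1\le e_\omega\le0$, it follows that $\int_B|e_\omega|\,d\lambda\to0$ as $\delta\to0$.

We can therefore choose open sets $\omega_m\Subset B$ with $U\cup\omega_m$ open and $\int_B|e_{\omega_m}|\,d\lambda\le2^{-m}$. The function
$$\psi=\sum_{m\ge1}m\,e_{\omega_m}$$
is an integrable decreasing limit of psh functions, so it is psh. Since $\psi<-j$ on $\omega_{j+1}$, the set $\Omega_j=(U\cup\omega_{j+1})\cup\{\psi<-j\}$ is open. ∎

Fix this $\psi$. The sets $\Omega_j$ decrease and contain $U$. Since $\psi$ is upper semicontinuous,
$$L\subset\Omega_j\text{ compact}\quad\Longrightarrow\quad L\cap\{\psi\ge-j\}\text{ is a compact subset of }U.\tag{1}$$

Put $q_j=\max(\psi/j,-1)$, a bounded psh function on $B$. For an $\mathcal F$-psh function $f\le1$ on $U$, define
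$$T_jf=\begin{cases}\max(f+\psi/j,\,0)&\text{on }U,\\ 0&\text{on }\{\psi<-j\}.\end{cases}$$

**Lemma 2.** *The function $T_jf:\Omega_j\to[0,1]$ is psh. The $\mathcal F$-open set $\{T_jf>0\}$ lies in $U\cap\{\psi>-j\}$, and on this set $f=T_jf-q_j$.*

*Proof.* The two formulas agree on $U\cap\{\psi<-j\}$, since $f+\psi/j<0$ there. Each defines an $\mathcal F$-psh function on an $\mathcal F$-open set. By (P2), $T_jf$ is $\mathcal F$-psh on the open set $\Omega_j$, hence psh. Where $T_jf>0$ we have $\psi/j>-f\ge-1$, so $q_j=\psi/j$. ∎

## 4. Vanishing measure implies maximality

**Proposition 3.** *If $u$ is bounded and $\mathcal F$-psh on $U$, and $(dd^cu)^n=0$, then $u$ is $\mathcal F$-maximal on $U$.*

*Proof.* Let $G$ and $v$ be as in the definition, with $v\le u$ on $\partial_{\mathcal F}G$. Applying the same increasing affine map to $u$ and $v$, we may assume $\frac12\le u\le1$ and $v\le1$. In particular, $T_ju\le u$ on $U$.

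Fix an integer $k\ge1$. Put $w=\max(u,v-1/k)$ on $G$ and $w=u$ on $U\setminus G$. Since $v-u$ is $\mathcal F$-upper semicontinuous and is at most $0$ on $\partial_{\mathcal F}G$, we have $w=u$ on an $\mathcal F$-neighbourhood of $\partial_{\mathcal F}G$. So $w$ is $\mathcal F$-psh on $U$ by (P2), and $w\le 1$.

Let $K=\overline G\cap\{\psi\ge-k\}$, a compact subset of $U$. For $j\ge k$ we have
$$T_kw\le T_ju\quad\text{on }\Omega_j\setminus K.$$
Indeed, $T_kw=0$ where $\psi<-k$. The remaining points lie in $U\setminus G$, where $T_kw=T_ku\le T_ju$.

Hence (E2) applies on $\Omega_j$ with $p=T_ju$, $g=T_kw$ and $\varepsilon=1/k$. The resulting set $A$ is contained in $K$. Since $T_ju\le u$, it contains
$$W_k=\{z\in G:\ u<v+(\psi+\rho-1)/k\}.$$
Therefore
$$k^{-n}\lambda(W_k)\le\int_K(dd^cT_ju)^n\qquad(j\ge k).\tag{2}$$

Put $m=3k$. On $K$ we have $u+\psi/m\ge\frac12-\frac13>0$, so $K\subset\{T_mu>0\}$. On the latter set, for $j\ge m$,
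$$T_ju=u+\psi/j=T_mu-(1-m/j)\,q_m.$$
By (P3),
$$\int_K(dd^cT_ju)^n=\int_K\big(dd^cT_mu-(1-m/j)\,dd^cq_m\big)^n.\tag{3}$$
The right side is a polynomial in $1/j$, with finite coefficients because $K$ is compact in $\Omega_m$. By Lemma 2 and (P3), its constant term is $\int_K(dd^cu)^n=0$. Letting $j\to\infty$ in (2) gives $\lambda(W_k)=0$.

The sets $W_k$ cover $\{z\in G:v>u\}$ apart from the null set $\{\psi=-\infty\}$. Thus the $\mathcal F$-open set $\{z\in G:v>u\}$ has measure zero, and by (P1) it is empty. ∎

## 5. Maximality implies vanishing measure

**Proposition 4.** *If $u$ is bounded, $\mathcal F$-psh and $\mathcal F$-maximal on $U$, then $(dd^cu)^n=0$.*

*Proof.* We may assume $\frac12\le u\le1$. Fix $k\geq 1$ and a ball $D\Subset\Omega_k$. By (1), $K=\overline D\cap\{\psi\ge-k\}$ is a compact subset of $U$, hence of every $\Omega_j$. By (E3) there are psh functions $h_j$ on $\Omega_j$ and compact sets $L_j\subset\Omega_j$ with
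$$T_ju\le h_j\le1,\qquad h_j=T_ju\ \text{ off }L_j,\qquad (dd^ch_j)^n=0\ \text{ on }K.$$

We claim that
$$u+\psi/j\le h_j\le u-\psi/j\quad\text{on }U.\tag{4}$$
The first inequality follows from $h_j\ge T_ju$. For the second, put $v=h_j+\psi/j\le1$ and consider the $\mathcal F$-open set $G=\{z\in U:v>u\}$. On $U\setminus L_j$ we have $v\le T_ju\le u$. On $U\cap\{\psi<-j\}$ we have $v<0<u$. So $G\subset L_j\cap\{\psi\ge-j\}$, and (1) gives $\overline G\subset U$. Moreover $v\le u$ on $\partial_{\mathcal F}G$, because this set lies in $U\setminus G$. The $\mathcal F$-maximality of $u$ forces $G=\emptyset$, which proves (4).

Let $H_j=T_k(h_j|_U)$. By Lemma 2, these functions are psh on the *fixed* open set $\Omega_k$. Both $H_j$ and $T_ku$ vanish where $\psi<-k$, so (4) gives
$$|H_j-T_ku|\le k/j\quad\text{on }\Omega_k.$$

Again by Lemma 2, the $\mathcal F$-open set $D\cap\{H_j>0\}$ lies in $K$, and $h_j=H_j-q_k$ on it. By (P3), $(dd^cH_j-dd^cq_k)^n=(dd^ch_j)^n=0$ there. On the rest of $D$ we have $H_j=0$. Hence
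$$H_j\,(dd^cH_j-dd^cq_k)^n=0\quad\text{on }D.$$
Expanding the power and applying (E4) to each term, we obtain
$$T_ku\,\big(dd^cT_ku-dd^cq_k\big)^n=0$$
on $D$. Since $D$ was arbitrary, this holds on $\Omega_k$. By Lemma 2 and (P3), it says that $(dd^cu)^n=0$ on $\{T_ku>0\}$. As $k$ varies, these sets cover $U$ apart from the pluripolar set $\{\psi=-\infty\}$, which carries no mass. ∎

## 6. Proof of the Theorem

Now $U$ is any $\mathcal F$-open set and $u$ is finite.

**(a)⇒(b).** Let $u$ be bounded on an $\mathcal F$-open set $V\subset U$. By Proposition 3, $u$ is $\mathcal F$-maximal on $V\cap\{|z|<r\}$ for every $r$. The test sets $G$ in the definition are bounded, so $u$ is $\mathcal F$-maximal on $V$.

**(b)⇒(c).** The $\mathcal F$-open sets $\{|u|<r\}$ cover $U$.

**(c)⇒(d).** Take the exceptional set to be empty.

**(d)⇒(a).** Shrink the neighbourhoods in (d) so that each is bounded and $u$ is bounded on it. By Proposition 4, $(dd^cu)^n$ vanishes on each of them. By (P1), countably many of them cover $U$ apart from a pluripolar set, which carries no mass. ∎

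**Remark.** In [EW] the approximation theorem is used to show that $(dd^cu)^n$ is a *positive* measure. It does not enter our proof by that route either, since we used only the local signed measures in (P3). In fact positivity follows from our argument. It is an $\mathcal F$-local statement, so we may assume that $U$ is bounded and $\frac12\le u\le1$. Identity (3) holds for every $m$ and every compact $K\subset\{T_mu>0\}$, and it gives
$$\int_K(dd^cu)^n=\lim_{j\to\infty}\int_K(dd^cT_ju)^n\ge0.$$

## References

[BT1] E. Bedford and B. A. Taylor, *A new capacity for plurisubharmonic functions*, Acta Math. 149 (1982), 1–40.

[BT2] E. Bedford and B. A. Taylor, *Fine topology, Šilov boundary, and $(dd^c)^n$*, J. Funct. Anal. 72 (1987), 225–251.

[EK] M. El Kadiri, *A note on maximal plurifinely plurisubharmonic functions*, Ann. Polon. Math. 120 (2017); arXiv:1711.00966.

[EFW] M. El Kadiri, B. Fuglede and J. Wiegerinck, *Plurisubharmonic and holomorphic functions relative to the plurifine topology*, J. Math. Anal. Appl. 381 (2011); arXiv:1011.4472.

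[ES] M. El Kadiri and I. M. Smit, *Maximal plurifinely plurisubharmonic functions*, Potential Anal. 41 (2014); arXiv:1311.0513.

[EW] M. El Kadiri and J. Wiegerinck, *Plurifinely plurisubharmonic functions and the Monge–Ampère operator*, Potential Anal. 41 (2014); arXiv:1209.3127.

[EMW] S. El Marzguioui and J. Wiegerinck, *Continuity properties of finely plurisubharmonic functions and pluripolarity*, Indiana Univ. Math. J. 59 (2010); arXiv:0906.2081.

[F] B. Fuglede, *The quasi topology associated with a countably subadditive set function*, Ann. Inst. Fourier 21 (1971), 123–169.

[GZ] V. Guedj and A. Zeriahi, *Degenerate Complex Monge–Ampère Equations*, EMS Tracts in Mathematics 26, 2017.

[HHV] N. X. Hong, L. M. Hai and H. Viet, *Local maximality for bounded plurifinely plurisubharmonic functions*, Potential Anal. 48 (2018), 115–123.

[HV] N. X. Hong and H. Viet, *Local property of maximal plurifinely plurisubharmonic functions*, J. Math. Anal. Appl. 441 (2016); arXiv:1604.01135.
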